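\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Non-Brownian filtrations of diffusions on the Sierpinski gasket and other resistance spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Backward stochastic differential equations on the Sierpinski gasket can be solved with a single driving martingale. We prove that the forward problem has no strong solution: no non-constant time change of Brownian motion on the gasket can be realized in a Brownian filtration of any dimension. More generally, the diffusion of a strongly local resistance form on a compact space can be realized in a Brownian filtration, up to time change, if and only if the space is an arc or a circle. This extends Tsirelson's theorem on Walsh Brownian motion to spaces without triple points, including the planar Sierpinski carpets. The proof rests on a sharp inequality which limits how much any Brownian motion can reveal about the diffusion.
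\end{abstract}

\noindent{\small\textbf{Keywords}\enskip Sierpinski gasket, resistance forms, Brownian filtrations, strong solutions}

\noindent{\small\textbf{Mathematics Subject Classification}\enskip 28A80, 60G44, 60H10, 60J60}

\section{Introduction}

There are two senses in which a diffusion on $\mathbb{R}^d$ with smooth non-degenerate coefficients is driven by a Brownian motion:

(i) its martingales are stochastic integrals against that Brownian motion;

(ii) its path is a non-anticipating function of that Brownian motion.

\noindent The first property is used to solve equations backward. The second underlies strong solutions, Wiener chaos expansions and Malliavin calculus. To carry stochastic analysis over to fractals, one has to know which of the two survives.

The first is by now well understood. Answering a question of M.~Barlow and E.~Perkins \cite{BP88}, S.~Kusuoka \cite{Ku89} proved that Brownian motion on the Sierpinski gasket has martingale dimension one. M.~Hino \cite{Hin13} proved the same for post-critically finite self-similar sets and for point recurrent Sierpinski carpets. (See \cite{Hin25,EM25,CM26} for recent results without self-similarity.) On the basis of Kusuoka's theorem, X.~Liu and Z.~Qian \cite{LQ16,LQ17} developed backward stochastic differential equations (BSDEs) and semi-linear parabolic equations on the gasket. Their equations are driven by one martingale $W$, called the Brownian martingale.

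This paper concerns the second property. In the usual time scale it fails on the gasket for a simple reason: $d\langle W\rangle_t$ is singular to $dt$ \cite[Lemma 4.3]{LQ16}. But this depends on the clock. After a time change $W$ is a standard real Brownian motion, and every martingale is still an integral against it. The question is whether the diffusion, run with some clock, is a function of some Brownian motion.

The known obstruction which survives all time changes is that of B.~Tsirelson \cite{Ts97,BEKSY98}. It concerns a point at which the process must choose among three branches. The gasket has no such point, and the planar carpet has no local cut points at all. We prove that the answer is nevertheless negative on these spaces, and on every compact resistance space other than an arc or a circle. No self-similarity, doubling property or heat kernel estimate is assumed.

Our approach is to condition the diffusion on a noisy observation of the Brownian motion and to estimate the Green energy of the conditional law. The generator removes energy and the observation supplies it. Both amounts are traces of quadratic forms, one on functions and the other on gradients. Since the martingale dimension is one, the trace on functions dominates the trace on \emph{all} vector fields. What is left over is a bound on the trace on divergence-free fields. This bound excludes small loops, and the remaining terms of the estimate exclude branching.

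Section 2 sets up the notation, and Section 3 states the results. Section 4 constructs the gradient and the Brownian martingale on a resistance space. The main inequality is proved in Section 5, which ends with a numerical example on the gasket. The classification is proved in Section 6.

\section{Notation and known results}

\subsection{Resistance spaces and Green kernels}

Let $K$ be a compact metrizable space with at least two points, and $\mu$ a Borel probability measure on $K$ with full support. Let $(\cE,\cF)$ be a strongly local regular Dirichlet form on $L^2(K;\mu)$, and write $\cE(u)=\cE(u,u)$. We refer to \cite{FOT11} for the general theory.

\begin{defn}
We call $K$ a \emph{resistance space} if $\cF\subseteq C(K)$ and the effective resistance
\[
R(x,y)=\sup\{|u(x)-u(y)|^2: u\in\cF,\ \cE(u)\le1\}
\]
is finite and continuous on $K\times K$.
\end{defn}

This is the compact, local case of J.~Kigami's resistance forms \cite{Ki01,Ki12}, and it is assumed throughout. Examples are the Sierpinski gasket and all post-critically finite sets with regular harmonic structures \cite{Ki01}, finite connected metric graphs and compact real trees. So are the generalized Sierpinski carpets of spectral dimension less than two, which include all planar ones \cite{BB99,BBKT10}.

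The space $\cF$ is a dense subalgebra of $C(K)$ containing constants and cut-off functions, and $\cF/\mathbb{R}$ is a Hilbert space under $\cE$. By strong locality $K$ is connected. Moreover, $(\cE,\cF)$ is a strongly local regular Dirichlet form on $L^2(K;m)$ for every probability measure $m$ with full support.

For $u\in\cF$ and a finite signed measure $\lambda$, we write $\Delta u=\lambda$ if $\cE(u,v)=-\int v\,d\lambda$ for all $v\in\cF$. Let $\cD$ be the space of such $u$. If $\Delta u=g\,m$ with $g\in C(K)$, we write $u\in\cD_m$ and $\mathcal{L}_mu=g$.

The \emph{Green kernel} $G_m(x,\cdot)$ is the element of $\cF$ with $m$-mean zero such that
\[
\cE(G_m(x,\cdot),u)=u(x)-\int_K u\,dm,\qquad u\in\cF.
\]
Thus $G_m(x,y)=\cE(G_m(x,\cdot),G_m(y,\cdot))$ and
\begin{equation}\label{RG}
R(x,y)=\cE\big(G_m(x,\cdot)-G_m(y,\cdot)\big)=G_m(x,x)+G_m(y,y)-2G_m(x,y).
\end{equation}
In particular $G_m$ is continuous. The potential $G_m\lambda=\int G_m(x,\cdot)\lambda(dx)$ belongs to $\cD$, and $\Delta G_m\lambda=\lambda(K)m-\lambda$.

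The operator with kernel $G_m$ is compact and non-negative, and it annihilates only the constants. Hence $L^2(m)$ has an orthonormal basis $\phi_0=1,\phi_1,\dots$ in $\cD_m$ with $\mathcal{L}_m\phi_k=-\alpha_k\phi_k$, where $\alpha_0=0$ and $\alpha_k>0$ for $k\ge1$. The functions $\alpha_k^{-1/2}\phi_k$, $k\ge1$, form an orthonormal basis of $\cF/\mathbb{R}$. By Mercer's theorem the series
\begin{equation}\label{mercer}
G_m(x,y)=\sum_{k\ge1}\alpha_k^{-1}\phi_k(x)\phi_k(y),\qquad
p_\epsilon(x,y)=\sum_{k\ge0}e^{-\epsilon\alpha_k}\phi_k(x)\phi_k(y)
\end{equation}
converge absolutely and uniformly. The heat kernel $p_\epsilon$, $\epsilon>0$, is non-negative.

\subsection{Energy measures and Peano continua}

The \emph{energy measure} $\nu_{\langle u\rangle}$ of $u\in\cF$ is defined by
\[
\int_K\varphi\,d\nu_{\langle u\rangle}=\cE(\varphi u,u)-\tfrac12\cE(\varphi,u^2),\qquad \varphi\in\cF,
\]
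and $\nu_{\langle u,v\rangle}$ by polarization. These measures obey the Leibniz and chain rules. We fix a probability measure $\nu$ whose null sets are the common null sets of all $\nu_{\langle u\rangle}$. A weighted sum of the energy measures of a dense sequence has this property, and on the gasket so does the Kusuoka measure.

We shall use the energy image density theorem of S.~Eriksson-Bique and M.~Murugan.

\begin{thm}[\cite{EM25}]\label{eid}
Let $\mathbf{u}=(u_1,\dots,u_n)\in\cF^n$ and $\gamma_{ij}=d\nu_{\langle u_i,u_j\rangle}/d\nu$. The image of $1_{\{\det\gamma>0\}}\,\nu$ under $\mathbf{u}$ is absolutely continuous with respect to Lebesgue measure on $\mathbb{R}^n$.
\end{thm}

The case $n=1$ is classical and shows that $\nu$ has no atoms. The case $n=2$ is needed only for Lemma \ref{grad}, which for the self-similar examples above is already in \cite{Ku89,Hin13}.

A \emph{Peano continuum} is a compact, connected, locally connected metrizable space. A \emph{triod} is a union of three arcs, its legs, which share one end point, its vertex, and are otherwise disjoint. The following facts can be found in \cite[Chapter VIII]{Na92}.

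\begin{thm}\label{peano}
In a Peano continuum, connected open sets are arcwise connected, and every point has arbitrarily small neighbourhoods which are Peano continua. A Peano continuum with more than one point and with no triod is an arc or a simple closed curve.
\end{thm}

\section{Statement of the main results}

Whether a filtration in which a real Brownian motion has the representation property must be generated by a Brownian motion was open for a long time. Counterexamples were obtained by a change of measure in \cite{DFST96} and by a change of time in \cite{ES99}. Walsh Brownian motion was proposed as a natural counterexample in \cite{BPY89}, and this was confirmed by Tsirelson \cite{Ts97}. In \cite{BEKSY98} his theorem takes a form which does not depend on the clock: a Brownian filtration carries no non-trivial spider martingale with three or more legs. Strong solutions on finite metric graphs were studied in \cite{HR16}. Each of these results on Walsh motion and graphs relies on a branch point.

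We allow arbitrary clocks from the start. All filtrations satisfy the usual conditions.

\begin{defn}\label{tc}
A continuous adapted $K$-valued process $X$ on $(\Omega,\{\cG_t\},\PP)$ is a \emph{time-changed Brownian motion on $K$} if there is a continuous adapted non-decreasing process $C$ with $C_0=0$, its \emph{clock}, such that
\[
u(X_t)-\frac12\int_0^t\mathcal{L}_\mu u(X_r)\,dC_r
\]
is a local martingale for every $u\in\cD_\mu$.
\end{defn}

The diffusion of $\frac12\cE$ corresponds to $C_t=t$. Its continuous time changes are included, whether or not they are Markovian or strictly increasing. By Lemma \ref{af} below, the notion does not depend on $\mu$.

\begin{defn}
The filtration $\{\cG_t\}$ is \emph{Brownian} if there is a $\{\cG_t\}$-Brownian motion $B$, of finite or countably infinite dimension, such that $\cG_\infty=\cG_0\vee\sigma(B_t:t\ge0)$ up to null sets.
\end{defn}

Let $K_*$ be the set of points of $K$ which have no neighbourhood homeomorphic to $[0,1]$. It is closed.

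\begin{thm}\label{main}
Let $X$ be a time-changed Brownian motion on a resistance space $K$ in a Brownian filtration. Then, almost surely, $X$ is constant from the time $\inf\{t\ge0:X_t\in K_*\}$ onwards.
\end{thm}

\begin{cor}\label{class}
(a) There exists a time-changed Brownian motion on $K$ in a Brownian filtration with $C_\infty=\infty$ a.s.\ if and only if $K$ is homeomorphic to an arc or a circle.

(b) On the Sierpinski gasket, and on every generalized Sierpinski carpet of spectral dimension less than two, each time-changed Brownian motion in a Brownian filtration is constant.
\end{cor}

Theorem \ref{main} follows from an inequality which holds in every filtration. To state it we need some objects constructed in Section 4. There is a linear map $\nabla:\cF\to L^2(\nu)$ with $\nu_{\langle u,v\rangle}=\nabla u\nabla v\,\nu$. Each time-changed Brownian motion $X$ has a \emph{Brownian martingale} $W$, a continuous local martingale such that
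\begin{equation}\label{sde}
du(X_t)=\nabla u(X_t)\,dW_t+\tfrac12\mathcal{L}_\nu u(X_t)\,d\langle W\rangle_t,\qquad u\in\cD_\nu.
\end{equation}
Suppose that $\E C_\infty<\infty$. Then $X_\infty=\lim_{t\to\infty}X_t$ exists, and there is a continuous function $\ell\ge0$, the \emph{mean local time}, such that
\[
\E\int_0^\infty g(X_t)\,d\langle W\rangle_t=\int_K g\,\ell\,d\nu\qquad\text{for all Borel }g\ge0.
\]
Let $\cH$ be the orthogonal complement of $\nabla\cF$ in $L^2(\nu)$, the space of \emph{divergence-free fields}. Fix an orthonormal basis $\{\vartheta_j\}$ of $\cH$, possibly finite or empty, and put
\[
N_j=\int_0^\infty\vartheta_j(X_t)\,dW_t .
\]
On the gasket these variables measure the windings of $X$ around the holes.

\begin{thm}\label{ineq}
Let $X$ be a time-changed Brownian motion on $K$ in a filtration $\{\cG_t\}$, with $\E C_\infty<\infty$. Let $B$ be any $\{\cG_t\}$-Brownian motion of finite or countably infinite dimension, and $\cB=\cG_0\vee\sigma(B_t:t\ge0)$. Let $X'_\infty$ be a conditionally independent copy of $X_\infty$ given $\cB$. Then, for every $z\in K$,
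\begin{equation}\label{key}
\E\big[R(z,X_\infty)-R(z,X_0)\big]-\ell(z)+\sum_j\E\big[\E(N_j|\cB)^2\big]\le\frac12\,\E\big[R(X_\infty,X'_\infty)\big].
\end{equation}
\end{thm}

\begin{rem}
(i) The inequality is sharp. For standard Brownian motion on an interval, stopped on reaching the ends, both sides vanish and \eqref{key} is Tanaka's formula in mean. A case of equality with non-zero sides is given in Section \ref{example}.

(ii) Suppose that $C_\infty=T$ is a constant. By \eqref{ell} below, $\ell=T+O(1)$, so \emph{each} $N_j$ has variance $T+O(1)$. By \eqref{key}, the parts of these variances explained by $B$ add up to at most $T+O(1)$. Thus a Brownian motion of any dimension accounts for at most one winding in the long run.

(iii) Equation \eqref{sde} is the forward equation behind the BSDEs of \cite{LQ16}. By Corollary \ref{class}, it has no non-constant strong solution on the gasket with $dW_t=\sigma_t\cdot dB_t$, whatever the Brownian motion $B$ and the predictable coefficient $\sigma$. In particular, no time change immerses the filtration of \cite{LQ16} in a Brownian one, which is the setting of E.~Pardoux and S.~Peng \cite{PP90}.
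\end{rem}

\section{Gradients and the Brownian martingale}

\subsection{Local properties of the energy}

\begin{lem}\label{morrey}
Let $U$ be open and $x\in U$. There is a neighbourhood $U'\subseteq U$ of $x$ such that
\begin{equation}\label{mor}
|u(y)-u(z)|^2\le4R(y,z)\,\nu_{\langle u\rangle}(U),\qquad u\in\cF,\ y,z\in U'.
\end{equation}
Consequently $\nu$ has full support and $K$ is a Peano continuum.
\end{lem}

\begin{proof}
Take $\chi\in\cF$ with $0\le\chi\le1$, equal to $1$ near $x$ and to $0$ off $U$. Choose $U'$ so that $\chi=1$ on $U'$ and $R(y,z)\cE(\chi)\le1/4$ for $y,z\in U'$. We may assume that $u(y)=0$ and $u(z)=1$. For $v=\chi\cdot(0\vee u\wedge1)$, the Leibniz rule gives
\[
1\le R(y,z)^{1/2}\cE(v)^{1/2}\le R(y,z)^{1/2}\big(\cE(\chi)^{1/2}+\nu_{\langle u\rangle}(U)^{1/2}\big),
\]
and \eqref{mor} follows. Since $K$ has no isolated points and $\cF$ separates points, $\nu(U)>0$.

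Suppose that $y,z\in U'$ lie in different components of $\overline U$. Then $\overline U$ splits into two disjoint compact sets containing $y$ and $z$ respectively. A function $u\in\cF$ equal to $0$ near the first and to $1$ near the second contradicts \eqref{mor}. So every point has arbitrarily small connected neighbourhoods, and $K$ is locally connected.
\end{proof}

The next proof combines Theorem \ref{eid} with logarithmic cut-off functions, whose use for this purpose goes back to \cite{Hin13}.

\begin{lem}\label{grad}
There is a linear map $\nabla:\cF\to L^2(\nu)$, obeying the chain rule, such that $\nu_{\langle u,v\rangle}=\nabla u\nabla v\,\nu$ for all $u,v\in\cF$.
\end{lem}

\begin{proof}
Let $\mathbf{u}=(u_1,u_2)\in\cF^2$ be non-constant, and let $\kappa$ be the image of $\nu_{\langle u_1\rangle}+\nu_{\langle u_2\rangle}$ under $\mathbf{u}$. For Lebesgue-a.e.\ $z\in\mathbb{R}^2$, the $\kappa$-measure of the disc with centre $z$ and radius $r$ is $O(r^2)$. Fix such a $z$. Choose smooth functions $\psi_n$ with $\psi_n(y)=1$ for $|y-z|\le4^{-n}$, $\psi_n(y)=0$ for $|y-z|\ge2^{-n}$, and $|D\psi_n(y)|\le c/(n|y-z|)$. Summing over dyadic annuli,
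\[
\cE(\psi_n(\mathbf{u}))\le\int|D\psi_n|^2d\kappa=O(1/n).
\]
As $R$ is bounded, the oscillation of $\psi_n(\mathbf{u})$ tends to zero, so $z\notin\mathbf{u}(K)$. Thus $\mathbf{u}(K)$ is Lebesgue null.

Write $\gamma(u,v)=d\nu_{\langle u,v\rangle}/d\nu$. Theorem \ref{eid} now gives $\gamma(u,v)^2=\gamma(u,u)\gamma(v,v)$ $\nu$-a.e.\ for all $u,v\in\cF$. Let $\{u_n\}$ be dense in $\cF$, and let $E_n$ be the set where $n$ is the first index with $\gamma(u_n,u_n)>0$. These sets partition $K$ up to a $\nu$-null set. Put $\nabla u=\gamma(u,u_n)\gamma(u_n,u_n)^{-1/2}$ on $E_n$. Then $|\nabla u|^2=\gamma(u,u)$, and we conclude by polarization.
\end{proof}

\begin{lem}\label{split}
Let $u\in\cF$ vanish outside an open set $D$, and let $D'$ be a component of $D$. Then $1_{D'}u\in\cF$ and $\nabla(1_{D'}u)=1_{D'}\nabla u$.
\end{lem}

\begin{proof}
Both $D'$ and $D\setminus D'$ are open. If $u$ has compact support in $D$, multiply it by a function in $\cF$ equal to $1$ near $\supp u\cap D'$ and to $0$ near $\supp u\setminus D'$. In general, apply this to $u-((-\epsilon)\vee u\wedge\epsilon)$, which tends to $u$ in $\cF$ as $\epsilon\to0$ \cite[Theorem 1.4.2]{FOT11}.
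\end{proof}

\subsection{Additive functionals for a general clock}

In this subsection $X$ is a time-changed Brownian motion with clock $C$. The next lemma is the Revuz correspondence in this setting. We include a proof because $X$ need not be a Markov process.

\begin{lem}\label{af}
There is a linear map $\lambda\mapsto A^\lambda$, from finite signed measures on $K$ to continuous adapted processes of finite variation starting at $0$, with the following properties.

(a) $A^\mu=C$. If $\lambda\ge0$, then $A^\lambda$ is non-decreasing, and $dA^{g\lambda}_t=g(X_t)\,dA^\lambda_t$ for every Borel $g\in L^1(\lambda)$.

(b) For $u\in\cD$, the process $M^u=u(X)-u(X_0)-\frac12A^{\Delta u}$ is a local martingale.

(c) If $\E C_\infty<\infty$, then $X_\infty$ exists and $\E A^\lambda_\infty=\int\ell\,d\lambda$, where
\begin{equation}\label{ell}
\ell(z)=\E C_\infty+2\,\E\big[G_\mu(z,X_0)-G_\mu(z,X_\infty)\big].
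\end{equation}
In particular $\ell\ge0$, $\ell\in\cF$ and
\begin{equation}\label{ell2}
\cE(\ell,u)=2\,\E\big[u(X_0)-u(X_\infty)\big],\qquad u\in\cF.
\end{equation}
\end{lem}

\begin{proof}
Assume first that $\E C_\infty<\infty$. Let $S=S_0+M+V$ be a continuous semimartingale with $|S|\le c$, where $M$ is a local martingale and $V$ has integrable total variation. It\^o's formula for $S^2$ and localization give
\begin{equation}\label{semi}
\E\langle M\rangle_\infty\le c^2+2c\,\E\int_0^\infty|dV_t|.
\end{equation}
Hence $u(X_t)$ converges for each $u\in\cD_\mu$, and $X_\infty$ exists.

For $\lambda=g\mu$ with $g\ge0$ continuous, put $A^\lambda=\int_0^\cdot g(X)\,dC$. By \eqref{semi},
\begin{equation}\label{mart}
G_\mu\lambda(X_t)-G_\mu\lambda(X_0)+\tfrac12A^\lambda_t-\tfrac12\lambda(K)C_t
\end{equation}
is an $L^2$-bounded martingale, and therefore $\E A^\lambda_\infty=\int\ell\,d\lambda$.

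For general $\lambda\ge0$, choose continuous $g_n\ge0$, vanishing outside the $1/n$-neighbourhood of $\supp\lambda$, such that $\lambda_n=g_n\mu\to\lambda$ weakly. Then $G_\mu\lambda_n\to G_\mu\lambda$ uniformly, and $\E A^{\lambda_n}_\infty$ is bounded. Applying \eqref{semi} to $(G_\mu\lambda_n-G_\mu\lambda_k)(X)$ shows that the martingales \eqref{mart} for $\lambda_n$ converge in $L^2$. Along a subsequence, $A^{\lambda_n}$ thus converges uniformly a.s.\ to a continuous non-decreasing process $A^\lambda$. This process increases only when $X\in\supp\lambda$, and \eqref{mart} is again an $L^2$-bounded martingale.

The martingale property determines $A^\lambda$. So $\lambda\mapsto A^\lambda$ extends linearly and is compatible with stopping and shifting $X$. Now (c) follows. So does (b), since $u+G_\mu\Delta u$ is constant for $u\in\cD$.

Let $\lambda\ge0$ and $g\in C(K)$. Split $\lambda$ into finitely many pieces, on the support of each of which $g$ oscillates by at most $\epsilon$. Positivity and the support property give $|A^{g\lambda}_t-\int_0^tg(X)\,dA^\lambda|\le\epsilon A^\lambda_t$. This proves (a) for continuous $g$. It follows that $\E\int_0^\infty g(X)\,dA^\lambda=\int g\ell\,d\lambda$ for all Borel $g\ge0$, and approximation in $L^1(\lambda)$ completes (a).

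A general clock is handled by stopping when $C$ reaches $n$ and letting $n\to\infty$.
\end{proof}

\begin{lem}\label{bm}
There is a continuous local martingale $W$ with $W_0=0$ and $\langle W\rangle=A^\nu$ such that $M^u=\int_0^\cdot\nabla u(X)\,dW$ for all $u\in\cD$.
\end{lem}

\begin{proof}
For $u,v\in\cD$, the definition of energy measures gives $\Delta(uv)=u\Delta v+v\Delta u+2\nu_{\langle u,v\rangle}$. Comparing Lemma \ref{af} for $uv$ with It\^o's product formula, we obtain
\[
d\langle M^u,M^v\rangle_t=(\nabla u\nabla v)(X_t)\,dA^\nu_t .
\]
As $\cD$ is dense in $\cF$, there are $u_n\in\cD$ and disjoint Borel sets $E_n$, covering $K$ up to a $\nu$-null set, with $\nabla u_n\ne0$ on $E_n$. Put
\[
W=\sum_n\int_0^\cdot\frac{1_{E_n}}{\nabla u_n}(X)\,dM^{u_n}.
\]
The summands are orthogonal and their brackets add up to $A^\nu$, so the series converges. The bracket of $M^u-\int_0^\cdot\nabla u(X)\,dW$ is zero.
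\end{proof}

\section{Conditioning on a Brownian motion}

In this section we prove Theorem \ref{ineq}. We write $G=G_\nu$ and $A=\langle W\rangle$, and take $m=\nu$ in \eqref{mercer}. The fields $e_k=\alpha_k^{-1/2}\nabla\phi_k$, $k\ge1$, together with the $\vartheta_j$, form an orthonormal basis of $L^2(\nu)$.

Perturbing the Brownian motion and comparing two copies of the process is Tsirelson's idea \cite{Ts97}. Conditional laws of a symmetric diffusion given a Wiener noise were studied in \cite{LR02}. Our comparison of traces is modelled on the domination of heat kernels on forms by heat kernels on functions \cite{HSU80}.

\subsection{Noisy observations}

Let $B$ be a $\{\cG_t\}$-Brownian motion of finite dimension $d$. Fix $0<t_1<\dots<t_n\le T$ and $\eta>0$. Enlarge the probability space by a vector $\zeta\in\mathbb{R}^{dn}$, independent of $\cG_\infty$, whose density $\rho(y)$ is proportional to $e^{-|y|/\eta}$. Put
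\[
b_t=(B_{t\wedge t_1},\dots,B_{t\wedge t_n}),\qquad \xi_t=\zeta+b_t ,\qquad 0\le t\le T.
\]
For $F,H\in L^2(\cG_\infty)$ define
\[
q_t(F,H)=\E\big[\E(F|\xi_t)\,\E(H|\xi_t)\big],\qquad q_t(F)=q_t(F,F).
\]
For vector-valued $F$ we sum over the coordinates. Note that we condition on the single vector $\xi_t$, and not on its past.

Let $\mathbf{E}$ denote expectation under $\PP\otimes\PP$. Under $\mathbf{E}$, a prime marks a variable evaluated on the second factor. The density of $\xi_t$ is $\rho_t(y)=\E\rho(y-b_t)$, and Bayes' formula gives
\begin{equation}\label{kernel}
q_t(F,H)=\mathbf{E}[k_tFH'],\qquad k_t=\int\frac{\rho(y-b_t)\rho(y-b'_t)}{\rho_t(y)}\,dy .
\end{equation}
The kernel $k_t$ is non-negative and symmetric, and it has integral one in each variable. Since $e^{-|b|/\eta}\rho(y)\le\rho(y-b)\le e^{|b|/\eta}\rho(y)$, we have $\rho_t\ge\rho/c$ for some constant $c$ and all $t\le T$. Hence $k_t$ is continuous in $t$, and
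\begin{equation}\label{kbound}
k_t\le c\,e^{|b_t|/\eta}.
\end{equation}

\begin{lem}\label{obs}
Let $0\le s<t\le T$. Let $M$ be a continuous square-integrable $\{\cG_r\}$-martingale on $[s,t]$ with $d\langle M,B\rangle_r=m_r\,dr$. Then
\[
q_t(M_t)\le q_s(M_s)+\int_s^tq_r(m_r)\,dr .
\]
\end{lem}

\begin{proof}
Let $\Phi\in C_c^\infty(\mathbb{R}^{dn})$ and $\Phi_r(y)=\E\Phi(y+b_t-b_r)$. In the filtration enlarged by $\zeta$, both $M$ and $\Phi_r(\xi_r)$ are martingales. By It\^o's formula,
\[
\Phi(\xi_t)=\Phi_s(\xi_s)+\int_s^t\Psi_r(\xi_r)\cdot dB_r,\qquad \Psi_r=\sum_{i:\,t_i>r}D_i\Phi_r,
\]
where $D_i$ is the gradient in the $i$-th block of variables. The integrand depends only on $\xi_r$. So by the Cauchy--Schwarz inequality and It\^o's isometry,
\begin{align*}
\E[M_t\Phi(\xi_t)]&=\E[M_s\Phi_s(\xi_s)]+\int_s^t\E[m_r\cdot\Psi_r(\xi_r)]\,dr\\
&\le\Big(q_s(M_s)+\int_s^tq_r(m_r)\,dr\Big)^{1/2}\,\|\Phi(\xi_t)\|_2 .
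\end{align*}
Taking the supremum over $\Phi$ with $\|\Phi(\xi_t)\|_2\le1$ proves the lemma.
\end{proof}

\subsection{Comparison of traces}

We keep the above notation. In the next two lemmas, $\E C_\infty<\infty$ and $X$ is stopped at
\begin{equation}\label{tau}
\tau=T\wedge\inf\{t:|B_t|\ge T\}.
\end{equation}
By the Kunita--Watanabe decomposition, $d\langle W,B\rangle_t=\sigma_t\,dt$ for a predictable $\mathbb{R}^d$-valued process $\sigma$ with
\[
|\sigma_t|^2dt\le dA_t,\qquad \sigma_t=0\ \text{ for }t>\tau .
\]
For $f\in L^2(\nu)$ define
\begin{gather*}
\Theta(f)=\int_0^Tq_t\big(f(X_t)\sigma_t\big)\,dt,\qquad
\Pi(f)=\int_0^Tq_t\big(f(X_t)|\sigma_t|\big)\,dt,\\
\Pi_0(f)=\int_0^T\big(\E[f(X_t)|\sigma_t|]\big)^2dt .
\end{gather*}
Each of these is at most $\E\int_0^Tf(X)^2dA=\int f^2\ell\,d\nu$. They are therefore bounded non-negative quadratic forms on $L^2(\nu)$. Each has a trace in $[0,\infty]$, which may be computed in any orthonormal basis.

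\begin{lem}\label{dom}
We have $\tr\Theta\le\tr\Pi\le c'\tr\Pi_0$ for some finite constant $c'$.
\end{lem}

\begin{proof}
Let $f\ge0$. By \eqref{kernel},
\[
\Theta(f)=\int_0^T\mathbf{E}\big[k_tf(X_t)f(X'_t)\,\sigma_t\cdot\sigma'_t\big]dt
\le\int_0^T\mathbf{E}\big[k_tf(X_t)f(X'_t)|\sigma_t||\sigma'_t|\big]dt=\Pi(f).
\]
By \eqref{kbound} and \eqref{tau}, $k_t$ is bounded by a constant $c'$ on $\{\sigma_t\ne0\}$. Hence $\Pi(f)\le c'\Pi_0(f)$.

Take refining finite Borel partitions $\mathcal{P}_i$ of $K$ with mesh tending to zero. The corresponding spaces of step functions increase to a dense subspace of $L^2(\nu)$. So
\[
\tr\Theta=\lim_{i\to\infty}\sum_{Q\in\mathcal{P}_i,\ \nu(Q)>0}\frac{\Theta(1_Q)}{\nu(Q)},
\]
and likewise for $\Pi$ and $\Pi_0$. Only non-negative functions appear here, and the lemma follows.
\end{proof}

\begin{lem}\label{energy}
Let $\Lambda=\E[G(X_0,X_0)+A_T]$. Then $\tr\Pi_0\le\Lambda$, and
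\begin{equation}\label{en}
\sum_{k\ge1}\alpha_k^{-1}q_T(\phi_k(X_T))+\tr\Pi\le\Lambda+\sum_{k\ge1}\Theta(e_k).
\end{equation}
\end{lem}

\begin{proof}
Fix $k\ge1$ and $s<t$, and let $V=\frac12\alpha_k\int_s^t\phi_k(X_r)\,dA_r$. By \eqref{sde},
\[
\phi_k(X_t)+V=\phi_k(X_s)+\int_s^t\nabla\phi_k(X_r)\,dW_r .
\]
In particular $V\in L^2$. Apply Lemma \ref{obs} to the right side, expand $q_t(\phi_k(X_t)+V)$, and drop the term $q_t(V)\ge0$. This gives
\begin{align*}
q_t(\phi_k(X_t))&+\alpha_k\,\mathbf{E}\Big[k_t\int_s^t\phi_k(X_r)\phi_k(X'_t)\,dA_r\Big]\\
&\le q_s(\phi_k(X_s))+\alpha_k\int_s^tq_r\big(e_k(X_r)\sigma_r\big)\,dr .
\end{align*}
Sum over the intervals of a partition of $[0,T]$, and let $\bar r$ denote the right end of the interval containing $r$. Then multiply by $\alpha_k^{-1}e^{-\epsilon\alpha_k}$ and sum over $k\ge1$. By \eqref{mercer} and $q_0(F)\le\E F^2$, we obtain
\begin{equation}\label{sum}
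\begin{aligned}
\sum_{k\ge1}\frac{e^{-\epsilon\alpha_k}}{\alpha_k}q_T(\phi_k(X_T))&+\mathbf{E}\int_0^Tk_{\bar r}\big(p_\epsilon(X_r,X'_{\bar r})-1\big)\,dA_r\\
&\le\E G(X_0,X_0)+\sum_{k\ge1}\Theta(e_k).
\end{aligned}
\end{equation}

Integrating out the second factor shows that $\mathbf{E}\int_0^Tk_{\bar r}\,dA_r=\E A_T$. The term containing $p_\epsilon$ has a non-negative integrand, so it does not increase when $dA_r$ is replaced by $|\sigma_r|^2dr$. Let the mesh tend to zero. By Fatou's lemma, the lower limit of this term is at least
\begin{align*}
\int_0^T\mathbf{E}\big[k_r\,p_\epsilon(X_r,X'_r)|\sigma_r|^2\big]dr
&\ge\int_0^T\mathbf{E}\big[k_r\,p_\epsilon(X_r,X'_r)|\sigma_r||\sigma'_r|\big]dr\\
&=\sum_{k\ge0}e^{-\epsilon\alpha_k}\Pi(\phi_k).
\end{align*}
The inequality uses the symmetry of the two factors and $|\sigma|^2+|\sigma'|^2\ge2|\sigma||\sigma'|$. Inserting this in \eqref{sum} and letting $\epsilon\downarrow0$ proves \eqref{en}.

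Now repeat the argument with $(\E F)^2$ in place of $q_t(F)$, that is, with $k_t$ replaced by $1$. A martingale has constant mean, so Lemma \ref{obs} then holds without its integral term. The terms $\Theta(e_k)$ disappear, and we obtain $\tr\Pi_0\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
By \eqref{RG} and \eqref{mercer},
\[
\tfrac12\E R(X_\infty,X'_\infty)=\E G(X_\infty,X_\infty)-\sum_{k\ge1}\alpha_k^{-1}\|\E(\phi_k(X_\infty)|\cB)\|_2^2 .
\]
Taking $u=G(z,\cdot)$ in \eqref{ell2} gives $\ell(z)-\E A_\infty=2\E[G(z,X_0)-G(z,X_\infty)]$. Hence
\[
\E\big[R(z,X_\infty)-R(z,X_0)\big]-\ell(z)=\E\big[G(X_\infty,X_\infty)-G(X_0,X_0)-A_\infty\big].
\]
So \eqref{key} is equivalent to
\begin{equation}\label{key2}
\sum_{k\ge1}\alpha_k^{-1}\|\E(\phi_k(X_\infty)|\cB)\|_2^2+\sum_j\|\E(N_j|\cB)\|_2^2\le\E\big[G(X_0,X_0)+A_\infty\big].
\end{equation}

Only countably many random variables occur on the left. By martingale convergence, we may therefore replace $\cB$ by the $\sigma$-field generated by a finite $\cG_0$-measurable partition and by finitely many coordinates of $B$ at finitely many times $t_1<\dots<t_n$. Conditioning on an atom of the partition preserves the hypotheses, and the resulting inequalities can be averaged. Thus we may assume that $B$ has finite dimension and $\cB=\sigma(B_{t_1},\dots,B_{t_n})$. By Fatou's lemma we may also assume that $X$ is stopped at the time \eqref{tau}, for some $T\ge t_n$. Then $\cB=\sigma(b_T)$.

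By Lemmas \ref{dom} and \ref{energy},
\[
\sum_{k\ge1}\Theta(e_k)+\sum_j\Theta(\vartheta_j)=\tr\Theta\le\tr\Pi<\infty .
\]
Since these quantities are finite, we may cancel $\sum_k\Theta(e_k)$ in \eqref{en}. Lemma \ref{obs} gives $q_T(N_j)\le\Theta(\vartheta_j)$, and so
\[
\sum_{k\ge1}\alpha_k^{-1}q_T(\phi_k(X_T))+\sum_jq_T(N_j)\le\Lambda .
\]
The right side does not depend on $\eta$. For $F\in L^2(\cG_\infty)$ and bounded continuous $\Phi$,
\[
\E[F\Phi(b_T)]=\lim_{\eta\to0}\E[F\Phi(\xi_T)]\le\liminf_{\eta\to0}q_T(F)^{1/2}\,\|\Phi(b_T)\|_2 .
\]
Therefore $\|\E(F|\cB)\|_2^2\le\liminf_{\eta\to0}q_T(F)$, and \eqref{key2} follows from Fatou's lemma.
\end{proof}

\subsection{Example}\label{example}

Let $V\subseteq K$ be finite, and let $c_{ab}$, $a\ne b$, be the conductances of the trace of $\cE$ on $V$. The harmonic extension $\psi_a$ of $1_{\{a\}}$ from $V$ to $K$ satisfies $\Delta\psi_a=\sum_{b\ne a}c_{ab}(\delta_b-\delta_a)$. Suppose that $X$ starts at $x\in V$, reaches $V\setminus\{x\}$ almost surely, and is stopped there.

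For $a\in V\setminus\{x\}$ we have $A^{\delta_a}=0$. Lemma \ref{af}(b) with $u=G_\mu(a,\cdot)$ then shows that $\E C_\infty<\infty$. Put $c_x=\sum_{a\ne x}c_{xa}$. Applying \eqref{ell2} to the functions $\psi_a$ gives $\ell(x)=2/c_x$ and $\PP(X_\infty=a)=c_{xa}/c_x$. By Theorem \ref{ineq},
\begin{equation}\label{net}
\frac12\E R(X_\infty,X'_\infty)\ge\frac1{c_x}\Big(\sum_{a\ne x}c_{xa}R(x,a)-2\Big).
\end{equation}
By Kirchhoff's formula, the sum is the mean degree of $x$ in the random spanning tree of the network.

Let $K$ be a star with $n$ unit legs, and let $V$ consist of its centre $x$ and its tips. Then \eqref{net} reads $\PP(X_\infty\ne X'_\infty)\ge(n-2)/n$, which contains Tsirelson's theorem (compare \cite{BEKSY98}). Equality is attained for $n=3$. Indeed, folding two legs onto the negative half-line produces a skew Brownian motion, which is a function of its martingale part $B$ \cite{HS81}. Given $B$, the two folded legs are equally likely, so the probability is $\frac23\cdot\frac12=\frac13$.

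Now let $K$ be the gasket, and let $V$ consist of the three corners and the three midpoints of the sides. Normalize $\cE$ so that the nine edges of this network have conductance one. The resistances are:
\begin{itemize}
\item $4/9$ between two midpoints, and $10/9$ between two corners;
\item $11/18$ between a midpoint and an adjacent corner, and $5/6$ between a midpoint and the opposite corner.
\end{itemize}
If $x$ is a midpoint, the right side of \eqref{net} equals $\frac14(\frac{19}9-2)=\frac1{36}$. Hence $\PP(X_\infty\ne X'_\infty)\ge1/20$. For any $\cB$-measurable $\widehat X$ we have $\PP(X_\infty\ne X'_\infty)\le2\PP(X_\infty\ne\widehat X)$, and so
\[
\PP(\widehat X=X_\infty)\le\frac{39}{40}.
\]
Thus a single step of the embedded random walk cannot be recovered, even approximately, from the whole path of a Brownian motion. The bound holds for every clock and every dimension of $B$.

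\section{Diffusions in Brownian filtrations}

We shall use the following observation. Let $S$ be a stopping time of a Brownian filtration with $\PP(S<\infty)>0$. Under $\PP(\,\cdot\,|S<\infty)$ the filtration $\{\cG_{S+t}\}$ is again Brownian, and $X_{S+\cdot}$ is a time-changed Brownian motion in it.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\E C_\infty<\infty$. In a Brownian filtration we may take $\cB=\cG_\infty$ in Theorem \ref{ineq}, which becomes
\begin{equation}\label{br}
\E\big[R(z,X_\infty)-R(z,X_0)\big]+\int_K\sum_j\vartheta_j^2\,\ell\,d\nu\le\ell(z),\qquad z\in K.
\end{equation}
We shall show that
\begin{equation}\label{vanish}
\ell=0\quad\text{on }K_* .
\end{equation}
Fix a point $z$ with $\ell(z)>0$. The proof has four steps.

\medskip
\noindent\textbf{Step 1.} \emph{There is an open neighbourhood $U\subseteq\{\ell>0\}$ of $z$ such that the restrictions of gradients are dense in $L^2(U;\nu)$.}

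\medskip
\noindent\emph{Proof of Step 1.} By \eqref{br} and the continuity of $\ell$, the function $\sum_j\vartheta_j^2$ is $\nu$-integrable near $z$. Since $\nu(\{z\})=0$, we can choose $U$ with $\int_U\sum_j\vartheta_j^2\,d\nu<1$. Let $\vartheta\in L^2(U;\nu)$ be orthogonal to all gradients. Extended by zero, it lies in $\cH$, and
\[
\|\vartheta\|^2=\sum_j\langle\vartheta,\vartheta_j\rangle^2\le\|\vartheta\|^2\int_U\sum_j\vartheta_j^2\,d\nu .
\]
Hence $\vartheta=0$.

\medskip
\noindent\textbf{Step 2.} \emph{The set $U$ contains no simple closed curve.}

\medskip
\noindent\emph{Proof of Step 2.} This is a local form of the relation between loops and divergence-free fields studied in \cite{IRT12,HT15}. Suppose that $J\subseteq U$ is a simple closed curve. Extend a homeomorphism from $J$ onto the unit circle to a continuous map $K\to\mathbb{C}$. Approximate this map uniformly, within $1/4$, by $w=w_1+iw_2$ with $w_1,w_2\in\cF$. Then $|w|>1/2$ on $J$, and $w|_J$ has winding number one. Define $\theta\in L^2(\nu)$ by
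\[
\theta=1_{\{|w|>1/2\}}\frac{w_1\nabla w_2-w_2\nabla w_1}{|w|^2}.
\]
By Step 1 there are $u_n\in\cF$ with $\nabla u_n\to\theta$ in $L^2(U;\nu)$.

Near each point of $J$, a branch of $\arg w$ agrees with some $v\in\cF$, and $\nabla v=\theta$ there. By Lemma \ref{morrey}, the oscillation of $u_n-v$ tends to zero on a smaller neighbourhood. Cut $J$ into finitely many consecutive arcs, each contained in one of these smaller neighbourhoods. Along each arc, the increment of $u_n$ converges to that of $\arg w$. The increments of $u_n$ add up to $0$, while those of $\arg w$ add up to $2\pi$. This is a contradiction.

\medskip
\noindent\textbf{Step 3.} \emph{The set $U$ contains no triod.}

\medskip
\noindent\emph{Proof of Step 3.} Suppose that $U$ contains a triod with vertex $y$. Its legs, with $y$ removed, lie in components $D_1,D_2,D_3$ of $U\setminus\{y\}$. These components are distinct. Otherwise Theorem \ref{peano} would give an arc in $U\setminus\{y\}$ joining two legs, and hence a simple closed curve in $U$.

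We first compare $R(y,\cdot)$ with a function which has unit flux along each leg. Choose an open set $O\ni y$, with $\overline O\subseteq U$, which misses the far ends of the legs. Let $\chi\in\cF$ be equal to $1$ near $\overline O$ and to $0$ off $U$. Let $\cF_O$ be the space of functions in $\cF$ vanishing off $O$, and let $h$ minimize the energy in $\cF_O$ subject to $h(y)=1$. Then $0\le h\le1$. Since $h$ is not constant on the connected set $D_i$, Lemma \ref{morrey} shows that
\[
c_i=\int_{D_i}|\nabla h|^2d\nu>0 .
\]
Let $v\in\cF_O$. By Lemma \ref{split}, $1_{D_i}(v-v(y)h)$ belongs to $\cF_O$. It vanishes at $y$, so it is $\cE$-orthogonal to $h$. Thus
\begin{equation}\label{flux}
\int_{D_i}\nabla h\nabla v\,d\nu=c_i\,v(y),\qquad v\in\cF_O .
\end{equation}

For $0<t\le1$ put $f_{i,t}=1_{D_i}\big(t\chi-(h-1+t)^+\big)$. By Lemma \ref{split}, and by \eqref{flux} with $v=(h-1+t)^+$, we have $f_{i,t}\in\cF$ and $\cE(f_{i,t})\le c_it+t^2\cE(\chi)$. If $x\in D_i\cap O$ and $t=1-h(x)>0$, then $f_{i,t}(x)=t$ and $f_{i,t}(y)=0$. Therefore
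\[
R(y,x)\ge\frac{1-h(x)}{c_i+(1-h(x))\cE(\chi)}.
\]
Let $f=\sum_{i=1}^3c_i^{-1}f_{i,1}$. It equals $(1-h)/c_i$ on $D_i\cap O$ and vanishes off $D_1\cup D_2\cup D_3$. By the continuity of $h$ and by \eqref{flux}, there is an open set $O'\ni y$ with $\overline{O'}\subseteq O$ such that
\begin{equation}\label{f}
R(y,\cdot)\ge\tfrac34f\ \text{ on }\overline{O'},\qquad \cE(f,v)=-3v(y)\ \text{ for }v\in\cF_O .
\end{equation}

Let $S=\inf\{t\ge0:X_t=y\}$. Since $\E A^{\delta_y}_\infty=\ell(y)>0$, we have $\PP(S<\infty)>0$. Let $S'$ be the first time after $S$ at which $X$ leaves $O'$. Consider $\tilde X_t=X_{(S+t)\wedge S'}$ under $\tilde\PP=\PP(\,\cdot\,|S<\infty)$. Its mean local time $\tilde\ell$ vanishes off $\overline{O'}$, so $\tilde\ell\in\cF_O$. By \eqref{ell2} and \eqref{f}, $\tilde\E f(\tilde X_\infty)=\frac32\tilde\ell(y)$. Combining this with \eqref{f} and with \eqref{br} for $\tilde X$, we get
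\[
\tfrac98\,\tilde\ell(y)\le\tilde\E R(y,\tilde X_\infty)\le\tilde\ell(y).
\]
Hence $\tilde\ell(y)=0$ and $\tilde X_\infty=y$ a.s. The second equality forces $S'=\infty$, and the first then shows that $A^{\delta_y}$ does not increase after $S$. It does not increase before $S$ either. This contradicts $\ell(y)>0$.

\medskip
\noindent\textbf{Step 4.} \emph{The identity \eqref{vanish} holds, and $X$ stops on reaching $K_*$.}

\medskip
\noindent\emph{Proof of Step 4.} By Theorem \ref{peano}, $z$ has a neighbourhood in $U$ which is a Peano continuum. By Steps 2 and 3 this neighbourhood is an arc. So $z\notin K_*$, which proves \eqref{vanish}.

Now let the clock be arbitrary. By shifting to the first visit to $K_*$, we may assume that $X_0\in K_*$. By stopping, we may assume that $C$ is bounded. From \eqref{ell2} and \eqref{vanish},
\[
\cE(\ell)=2\,\E[\ell(X_0)-\ell(X_\infty)]\le0 .
\]
So $\ell$ is constant, and hence zero. Thus $\langle W\rangle=0$, and by \eqref{sde} the process $u(X)$ is constant for every $u\in\cD_\nu$. Since $\cD_\nu$ is dense in $C(K)$, $X$ is constant.
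\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
(a) Suppose that $C_\infty=\infty$ a.s., and stop $X$ when its clock reaches $n$. By \eqref{ell}, $\ell\ge n-4\|G_\mu\|_\infty>0$ for large $n$. So $K_*$ is empty by \eqref{vanish}. Then $K$ contains no triod, and it is an arc or a circle by Theorem \ref{peano}.

Conversely, let $K$ be an arc or a circle. By the classical theory of linear diffusions \cite{IM65}, in natural scale $\cF=H^1$ and $\cE(u)=\int|u'|^2dx$. (For a circle, apply this theory after removing one point.) Folding or wrapping a real Brownian motion onto $K$ gives a time-changed Brownian motion in a Brownian filtration. Its clock is the $\mu$-integral of its local times, and it tends to infinity by recurrence.

(b) Every non-empty open subset of these spaces contains a cell, and hence a simple closed curve. Thus $K_*=K$.
\end{proof}

\begin{rem}
Gradient drifts are covered by the above results. Indeed, for bounded Borel $\varphi$, the form $\int e^{2\varphi}d\nu_{\langle u\rangle}$ again makes $K$ a resistance space, and $K_*$ depends only on the topology. We have not treated general non-gradient drifts. Nor have we treated spaces in which points are polar, where the term $G(X_0,X_0)$ in \eqref{key2} is infinite. Some further hypothesis is needed there, as Brownian motion on a two-dimensional torus shows.
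\end{rem}

\end{document}
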